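\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\G}{\mathscr G}
\newcommand{\skel}[1]{^{(#1)}}
\newcommand{\dom}{\boldsymbol d}
\newcommand{\ran}{\boldsymbol r}
\newcommand{\inv}{^{-1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}

\title[Ideals of ample groupoid algebras]{Ideals of ample groupoid algebras without disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Steinberg's theorem that each ideal of an ample groupoid algebra over a commutative ring is an intersection of annihilators of modules induced from isotropy groups, together with his formula for the annihilator of the module of sections of a groupoid sheaf. We use neither the Disintegration Theorem nor any description of the annihilator of an induced module. Instead, we observe that the module under study and a sum of induced modules are dense in the same direct product. This also recovers Steinberg's theorems on primitive ideals. A closing example shows that a primitive ideal need not be induced from a simple module.
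\end{abstract}

\maketitle

\section{Introduction}
Effros and Hahn~\cite{EH} conjectured that, for an action of an amenable group on a locally compact space, the isotropy groups account for all primitive ideals of the crossed product $C^*$-algebra. This was confirmed in work of Sauvageot~\cite{Sau} and of Gootman and Rosenberg~\cite{GR}. Versions for groupoids are due to Renault~\cite{Ren} and to Ionescu and Williams~\cite{IW}.

The algebraic counterpart, proposed by Exel, concerns the convolution algebra $R\G$ of an ample groupoid $\G$ over a commutative ring $R$~\cite{St10,CFST}. Dokuchaev and Exel~\cite{DE} proved that every ideal is an intersection of ideals induced from isotropy when $R$ is a field and $\G$ comes from a partial group action. Demeneghi~\cite{Dem} removed the restriction on $\G$ by means of inverse semigroup crossed products.

Steinberg~\cite[Theorem~5]{St21} then removed the restriction on $R$, with a much shorter proof in two stages. He computes the annihilator of the module of sections of a $\G$-sheaf, using a description of the annihilators of induced modules by matrix coefficients. He then applies his Disintegration Theorem~\cite{St14}, an equivalence of categories between modules and sheaves, to the module $R\G/I$. De Castro, Gon\c{c}alves and Steinberg~\cite{CGS} adapt this proof to coefficients in a sheaf of rings, and disintegration also underlies the work of Dokuchaev, Exel and Pinedo~\cite{DEP} on twisted algebras. For Hausdorff $\G$, Rigby and van den Hove~\cite[Section~3]{RvdH} describe the inducing modules by restricting functions to the fibers of the range map. Their proof that the intersection equals $I$ appeals to Steinberg's theorem.

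Here we prove both assertions of Steinberg's theorem from the definitions. If $\G$ acts linearly on a family of $R$-modules $V_u$ indexed by the units, with no continuity required, then $\prod_u V_u$ is an $R\G$-module. Any submodule that maps onto each factor is dense in this product, and so has the same annihilator as the product. One such submodule is $\bigoplus_u V_u$, which is a sum of induced modules. Hence it is enough to exhibit the module of interest as another one. For the sections of a sheaf this is immediate, and for $R\G/I$ it is done by restricting functions.

The density argument replaces the calculations with matrix coefficients. Of the Disintegration Theorem there remains only a compactness argument (Lemma~\ref{l:quotient}), which corresponds to the injectivity of the map from a module to the sections of its sheaf. The fibers used in that lemma, and the Hausdorff case of its local step, come from~\cite{RvdH}. Separating finitely many units by compact open sets is a standard device, used in~\cite{St21} as well. What we add is the comparison of annihilators inside the product.

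The theorems on primitive ideals in~\cite[Theorems~7 and~8]{St21} follow from the same comparison with no further calculation. We end with an example over $\mathbb Q$ showing that the hypothesis of the second of them cannot be omitted.

\section{Preliminaries}
We fix notation, referring to~\cite{St10,St14} for background, and record one standard lemma. Throughout, $R$ is a commutative ring with unit. (Commutativity is only a convention: the proof of the main theorem never uses it.)

\subsection{Groupoids}
Let $\G=(\G\skel 0,\G\skel 1)$ be an \emph{ample groupoid}. Thus the domain and range maps $\dom$ and $\ran$ are local homeomorphisms, and the unit space $\G\skel 0$ is Hausdorff and has a basis of compact open sets. The arrow space $\G\skel 1$ need not be Hausdorff. By a \emph{bisection} we always mean a compact open set of arrows on which $\dom$ and $\ran$ are injective. Bisections are closed under setwise products, form a basis for the topology, and include the compact open subsets of $\G\skel 0$.

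We write $\gamma\colon v\to u$ when $\dom(\gamma)=v$ and $\ran(\gamma)=u$. For a unit $u$, put $\G u=\dom\inv(u)$ and $u\G=\ran\inv(u)$. The \emph{isotropy group} at $u$ is $G_u=u\G\cap \G u$, and the \emph{orbit} of $u$ is $\mathcal O_u=\ran(\G u)$.

\subsection{Ample groupoid algebras}
The algebra $R\G$ is the $R$-span of the characteristic functions $1_B$ of bisections, with product
\[(fg)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta).\]
In particular, $1_B1_C=1_{BC}$. A bisection meets each set $u\G$ or $\G u$ at most once, so each $f\in R\G$ has finite support on these sets. Also, $f=1_Kf=f1_K$ for all large enough compact open $K\subseteq \G\skel 0$. It follows that left ideals are $R$-submodules, and that $\ann(R\G/I)=I$ for each two-sided ideal $I$.

\subsection{Induced modules}
Let $R[X]$ denote the free $R$-module on a set $X$. The group $G_u$ acts on $R[\G u]$ by right multiplication, and $R\G$ acts on the left by $f\alpha=\sum_{\dom(\gamma)=\ran(\alpha)}f(\gamma)\gamma\alpha$. The module \emph{induced} from a left $RG_u$-module $N$ is
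\[\Ind_u(N)=R[\G u]\otimes_{RG_u}N.\]

\subsection{Representations and sheaves}
A \emph{representation} $V$ of $\G$ is a functor from $\G$ to $R$-modules; the topology plays no role. So we have an $R$-module $V_u$ for each unit $u$, and each arrow $\gamma\colon v\to u$ acts as a linear map $V_v\to V_u$. In particular, $V_u$ is an $RG_u$-module. Put $\wh V=\prod_{u\in\G\skel 0}V_u$ and, for $f\in R\G$ and $x\in \wh V$, define
\begin{equation}\label{eq:action}
(fx)(u)=\sum_{\gamma\in u\G}f(\gamma)\,\gamma x(\dom(\gamma)).
\end{equation}
For a bisection $B$, this reads
\begin{equation}\label{eq:bisection}
(1_Bx)(u)=\begin{cases}\gamma x(\dom(\gamma)), & \text{if } B\cap u\G=\{\gamma\},\\ 0, & \text{if } B\cap u\G=\emptyset.\end{cases}
\end{equation}
Hence $1_B(1_Cx)=1_{BC}x$, and $\wh V$ is an $R\G$-module. For $U\subseteq\G\skel 0$ compact open, $1_Ux$ agrees with $x$ on $U$ and vanishes elsewhere. We identify $V_v$ with the set of elements of $\wh V$ that vanish off $v$.

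A \emph{$\G$-sheaf of $R$-modules} $\mathcal E$ is a sheaf of $R$-modules on $\G\skel 0$ together with a continuous action of $\G$ that makes its stalks $E_u$ into a representation $E$. The module $\Gamma_c(\mathcal E)$ is, by definition, the submodule of $\wh E$ consisting of the continuous sections with compact support.

\begin{Lemma}\label{l:induced}
For a representation $V$ and a unit $u$, the sum $\bigoplus_{v\in\mathcal O_u}V_v$ is a submodule of $\wh V$ isomorphic to $\Ind_u(V_u)$.
\end{Lemma}
\begin{proof}
The rule $\alpha\otimes e\mapsto \alpha e\in V_{\ran(\alpha)}$ defines an $R$-linear map from $\Ind_u(V_u)$ to the sum. It commutes with each $1_B$ by~\eqref{eq:bisection}. Its inverse sends $e\in V_v$ to $\alpha\otimes\alpha\inv e$, for any $\alpha\colon u\to v$. The choice of $\alpha$ does not matter, since two choices differ by a right factor from $G_u$.
\end{proof}

\section{The ideal structure of $R\G$}
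Call a submodule $M$ of $\wh V$ \emph{full} if $\{m(u)\mid m\in M\}=V_u$ for every unit~$u$. All our results on annihilators come from comparing full submodules.

\subsection{General ideals}
The following proposition is the heart of the proof.

\begin{Prop}\label{p:full}
If $V$ is a representation and $M$ is a full submodule of $\wh V$, then
\[\ann(M)=\ann(\wh V)=\bigcap_{u\in\G\skel 0}\ann(\Ind_u(V_u)).\]
\end{Prop}
\begin{proof}
Let $f\in\ann(M)$, $x\in\wh V$ and $u\in\G\skel 0$. By~\eqref{eq:action}, the value $(fx)(u)$ depends only on the values of $x$ on the finite set
\[F=\{\dom(\gamma)\mid \gamma\in u\G,\ f(\gamma)\neq 0\}.\]
Choose pairwise disjoint compact open neighborhoods $U_v\subseteq \G\skel 0$ of the points $v\in F$, and elements $m_v\in M$ with $m_v(v)=x(v)$. Then $m=\sum_{v\in F}1_{U_v}m_v$ lies in $M$ and agrees with $x$ on $F$. So $(fx)(u)=(fm)(u)=0$, which proves the first equality.

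The second equality is the first one applied to the full submodule $\bigoplus_v V_v$, which by Lemma~\ref{l:induced} is the sum of copies of the modules $\Ind_u(V_u)$.
\end{proof}

To apply this to ideals, write $f|_u=\sum_{\alpha\in u\G}f(\alpha)\alpha\in R[u\G]$ for the restriction of $f\in R\G$ to $u\G$. For a left ideal $L$, put $L|_u=\{g|_u\mid g\in L\}$.

\begin{Lemma}\label{l:quotient}
Let $L$ be a left ideal of $R\G$. Left multiplication by arrows makes the modules $V_u=R[u\G]/L|_u$ into a representation, and $R\G/L$ is isomorphic to a full submodule of $\wh V$.
\end{Lemma}
\begin{proof}
If a bisection $B$ contains $\gamma\colon v\to u$, then $(1_Bf)|_u=\gamma\cdot f|_v$. If $B$ misses $u\G$, then $(1_Bf)|_u=0$. The first identity gives $\gamma\cdot L|_v\subseteq L|_u$, so $V$ is a representation. Comparing both identities with~\eqref{eq:bisection}, we see that
\[\varphi\colon R\G\to\wh V,\qquad \varphi(f)(u)=f|_u+L|_u,\]
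is a module homomorphism. Its image is full because $1_B|_u=\alpha$ for $\alpha\in B\cap u\G$. Clearly $L\subseteq\ker\varphi$, and it remains to prove the reverse inclusion.

Let $\varphi(f)=0$ and fix a unit $u$. Take $g\in L$ with $f|_u=g|_u$, and write $f-g=\sum_{i=1}^n c_i1_{B_i}$ with the $B_i$ bisections. Choose a compact open neighborhood $U\subseteq\G\skel 0$ of $u$ that avoids each of the closed sets $\ran(B_i)$ not containing $u$, and lies in each of the open sets $\ran(B_i\cap B_j)$ containing $u$. Then $UB_i=\emptyset$ if $B_i$ misses $u\G$, while $UB_i=UB_j$ if $B_i$ and $B_j$ contain the same arrow $\alpha\in u\G$. Group the terms of $1_U(f-g)=\sum_i c_i1_{UB_i}$ according to this arrow. Each group has total coefficient $(f-g)(\alpha)=0$, and so $1_Uf=1_Ug\in L$.

Now take a compact open $K\subseteq \G\skel 0$ with $f=1_Kf$. By compactness, $K$ is a disjoint union of compact open sets $K_1,\ldots,K_r$, where each $K_j$ lies in a set $U_j$ with $1_{U_j}f\in L$. Therefore $f=\sum_j 1_{K_j}1_{U_j}f\in L$.
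\end{proof}

We can now prove the main theorem.

\begin{Thm}[Steinberg~{\cite[Theorem~5]{St21}}]\label{t:main}
Let $\G$ be an ample groupoid. For every $\G$-sheaf of $R$-modules $\mathcal E$,
\[\ann(\Gamma_c(\mathcal E))=\bigcap_{u\in\G\skel 0}\ann(\Ind_u(E_u)).\]
Moreover, every ideal $I$ of $R\G$ is an intersection of annihilators of induced modules, namely
\[I=\bigcap_{u\in\G\skel 0}\ann\bigl(\Ind_u(R[u\G]/I|_u)\bigr).\]
\end{Thm}
\begin{proof}
Each $e\in E_u$ is the value at $u$ of a continuous section over some compact open neighborhood of $u$, and extending this section by zero gives an element of $\Gamma_c(\mathcal E)$. So $\Gamma_c(\mathcal E)$ is full in $\wh E$, and Proposition~\ref{p:full} yields the first formula. The second is Proposition~\ref{p:full} applied to $R\G/I$, by way of Lemma~\ref{l:quotient}.
\end{proof}

\subsection{Primitive ideals}
A module $M$ is \emph{simple} if $R\G\cdot M\neq 0$ and its only submodules are $0$ and $M$. The annihilators of simple modules are the \emph{primitive} ideals. For these, one orbit suffices. The next statement contains~\cite[Theorem~7]{St21}.

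\begin{Thm}\label{t:primitive}
Let $I$ be a primitive ideal of $R\G$. There are a unit $u$ and a non-zero $RG_u$-module $N$ such that $I=\ann(\Ind_u(N/N'))$ for every proper submodule $N'$ of $N$.
\end{Thm}
\begin{proof}
Let $I=\ann(M)$ with $M$ simple. Since $M$ is a quotient of $R\G$, Lemma~\ref{l:quotient} lets us regard it as a full submodule of some $\wh V$. Pick $u$ with $N=V_u\neq 0$, and let $N'$ be a proper $RG_u$-submodule of $N$. For $v\in\mathcal O_u$, put $W_v=V_v/\alpha N'$, which does not depend on the choice of $\alpha\colon u\to v$. For $v\notin\mathcal O_u$, put $W_v=0$.

Then $W$ is a quotient representation of $V$, and the image of $M$ in $\wh W$ is full. This image is non-zero because $W_u\neq 0$, so it is isomorphic to $M$. The submodule $\bigoplus_{v\in\mathcal O_u}W_v\cong\Ind_u(N/N')$ of $\wh W$ is also full. By Proposition~\ref{p:full}, the two have the same annihilator.
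\end{proof}

A ring is \emph{left max} if each of its non-zero left modules has a simple quotient. Artinian rings are examples.

\begin{Cor}[Steinberg~{\cite[Theorem~8]{St21}}]\label{c:max}
If every $RG_u$ is left max, then an ideal of $R\G$ is primitive if and only if it equals $\ann(\Ind_u(S))$ for some unit $u$ and some simple $RG_u$-module $S$.
\end{Cor}
\begin{proof}
For a primitive ideal, choose $N'$ in Theorem~\ref{t:primitive} with $N/N'$ simple. The converse holds because $\Ind_u(S)$ is simple whenever $S$ is simple~\cite[Proposition~7.19]{St10}.
\end{proof}

Exel's conjecture, as formulated in~\cite{St21}, is that the conclusion of Corollary~\ref{c:max} holds with no hypothesis on the rings $RG_u$. The modules $\wh V$ supply a counterexample, which we have not seen elsewhere. It adapts a device familiar from Formanek's work on primitive group rings~\cite{For}. For groupoids of the same kind, Nguyen~\cite{Ngu} determines the ideals induced from simple modules and, over uncountable fields, all primitive ideals.

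\begin{Example}
Let $\mathscr C$ be the Cuntz groupoid on $X=\{0,1\}^{\mathbb N}$. Its arrows are the triples $(ax,|a|-|b|,bx)\colon bx\to ax$, with $a,b$ finite words and $x\in X$, and fixing $a$ and $b$ gives a basic bisection. Put $\G=\mathscr C\times\mathbb Z$ and $R=\mathbb Q$. The algebra $\mathbb Q\G$ is unital, and $z=1_{X\times\{1\}}$ is central in it. Enumerate the non-zero elements of $\mathbb Q[t]$ as $q_1,q_2,\ldots$.

Each $G_u$ is isomorphic to $\mathbb Z$ or $\mathbb Z^2$, so a simple $\mathbb QG_u$-module $S$ is finite dimensional by the Nullstellensatz. Since $z(\alpha\otimes e)=\alpha\otimes (u,1)e$, some $q_n(z)$ annihilates $\Ind_u(S)$. It therefore suffices to find a simple $\mathbb Q\G$-module annihilated by no $q_n(z)$.

Let $V_u=\mathbb Q(t)$ for all $u$, with $(\gamma,k)$ acting as multiplication by $t^k$. Put $a_n=0^n1$, and define $y\in\wh V$ by
\[y(a_{n_1}\cdots a_{n_k}000\cdots)=(q_{n_1}\cdots q_{n_k})\inv\qquad (k\geq 0),\]
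with $y=0$ at all other points. Then $y\neq0$, and $q_n\,y(a_nx)=y(x)$ for all $x\in X$ and $n\geq 1$. In terms of the bisections $B_n=\{(x,-n-1,a_nx)\mid x\in X\}\times\{0\}$, this says that $1_{B_n}q_n(z)y=y$. The cyclic module $\mathbb Q\G\cdot y$ has a simple quotient. The image of $y$ in this quotient is non-zero, so no $q_n(z)$ kills it.
\end{Example}

\end{document}
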